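\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{crlre}[dfn]{Corollary}
\newtheorem{rmrk}[dfn]{Remark}

\newcommand{\cla}{\mathcal{A}}
\newcommand{\clb}{\mathcal{B}}
\newcommand{\clh}{\mathcal{H}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\prf}{\noindent{\it Proof\/}: }
\newcommand{\qed}{\mbox{}\hfill$\Box$\vspace{1ex}}

\begin{document}

\title{A Short Proof of Regularity for Operators on\\ Extensions of $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quotation}
\centerline{\bf Abstract}

Let $S$ be a closed semiregular operator on a $C^*$-algebra whose restriction to an essential ideal is regular. Pal proved that $S^{**}$ is regular if the domain of $S$ supplies enough central elements of the quotient, as it does when the quotient is unital or abelian. We give a short proof that uses only the definitions and elementary $C^*$-algebra theory. It shows that $S$ itself is regular, and it requires neither an essential ideal nor a separable algebra.\\[2ex]
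{\bf AMS Subject Classification No.:} 46L08, 46H25, 47C15
\end{quotation}

\section{Introduction}

Unbounded operators on Hilbert $C^*$-modules serve as cycles in KK-theory and as coordinate functions on noncompact quantum groups. In both roles they have to be {\em regular}: the operator $S$ must be closed, $S$ and $S^*$ must be densely defined, and $I+S^*S$ must have dense range. The last requirement is the hard one to check, and it does not follow from the others (\cite{hil}). Woronowicz (\cite{wo}) expressed it as a property of the graph of $S$.

In \cite{pa1}, Pal named the closable operators with dense domain and densely defined adjoint {\em semiregular}, and proved that closed semiregular operators on abelian $C^*$-algebras and on algebras of compact operators are regular. In \cite{pa2} he turned to a separable algebra $\cla$ with an essential ideal $K$. The main result there, theorem~3.1, says that $S^{**}$ is regular if $S|_K$ is regular and condition~(\ref{cond}) below holds. Its proof describes $S$ through the $z$-transform $z$ of $S|_K$, shows that $z^*z$ is a multiplier of $\cla$, and concludes with the help of a result of Woronowicz on quasi-multipliers.

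Another route became available with the local--global principle of Pierrot (\cite{pi}) and of Kaad and Lesch (\cite{kl}, theorems~4.2 and~5.10). By this principle, a closed semiregular operator $S$ on $\cla$ is regular exactly when, in every irreducible representation, the Hilbert space operators induced by $S$ and $S^*$ are adjoint to each other. De~Commer and Flor\'e (\cite{df}, section~2.1) use it to obtain automatic regularity in a situation where the induced operators are bounded. Pal's theorem, including the regularity of $S$ itself, can be approached in the same way, by treating separately the representations that vanish on $K$ and those that do not. That approach rests on the theory of localized operators and on the separation of closed right ideals by pure states.

The proof given here uses no $z$-transforms, multipliers, states or representations, and it quotes no result about regular operators. The idea is as follows. If $a\in D(S)$ is central and $Sa$ happens to lie in $D(S^*)$, then
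\[
(I+S^*S)(aa^*)=aa^*+(Sa)^*(Sa).
\]
The right hand side does not involve $S^*$. Because of this, it still belongs to the range of $I+S^*S$ when $Sa$ is only a limit of elements of $D(S^*)$ and $a$ is only central modulo $K$. The range is a closed right ideal, so it then contains $a$. We carry this out in the sum of the graph of $S$ and the rotated graph of $S^*$. The use of this sum goes back to von Neumann and, for $C^*$-algebras, to Woronowicz, whose criterion in section~2 of \cite{wo} also produces regularity from explicit elements of the two graphs (see also chapter~9 of \cite{la}).

Section~2 contains two elementary lemmas. The theorem is proved at the start of section~3. The rest of that section, on which the theorem does not depend, simplifies its hypotheses. Section~4 returns to the two quantum group examples of \cite{pa2}.

\medskip
\noindent{\bf Notations.} Throughout, $\cla$ is an arbitrary $C^*$-algebra, $K$ is a closed two-sided ideal in it, and $\pi:\cla\to\cla/K$ is the quotient map. We regard $\cla$ and $\cla\oplus\cla$ as Hilbert $\cla$-modules, with inner products $x^*y$ and $\langle(x,y),(x',y')\rangle=x^*x'+y^*y'$. Right ideals are linear subspaces, and a set is {\em total\/} if its linear span is dense. Inverses are taken in the unitization. We write $Z(\clb)$ for the centre of $\clb$, and $\clb_0(\clh)$ for the compact operators on a Hilbert space $\clh$.

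\section{Restriction to an Ideal}

Let $S$ be a linear map from a dense right ideal $D(S)$ of $\cla$ into $\cla$. Its adjoint is defined on those $v\in\cla$ for which there is an element $S^*v\in\cla$, necessarily unique, with
\begin{equation}\label{adj}
(Su)^*v=u^*(S^*v)\qquad\mbox{for all }u\in D(S).
\end{equation}

\begin{dfn}[\cite{pa1}]
The operator $S$ is {\em semiregular} if it is closable and $D(S^*)$ is dense. It is {\em regular} if moreover it is closed and $I+S^*S$ has dense range.
\end{dfn}

From now on $S$ is closed and semiregular. It is immediate from (\ref{adj}) that $S^*$ is closed, that $D(S^*)$ is a right ideal, and that $S^*(vx)=(S^*v)x$. Also $S(ux)=(Su)x$, because (\ref{adj}) makes the difference orthogonal to the dense set $D(S^*)$. Put
\[
G=\{(u,Su):u\in D(S)\},\qquad G'=\{(S^*v,-v):v\in D(S^*)\},
\]
\[
N=G+G',\qquad R=\mbox{range of }I+S^*S .
\]

\begin{lmma}\label{graph}
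\begin{enumerate}
\item $N$ is a closed submodule of $\cla\oplus\cla$.
\item $R=\{x\in\cla:(x,0)\in N\}$. In particular, $R$ is a closed right ideal.
\item If $R=\cla$, then $S$ is regular and $S^{**}=S$.
\end{enumerate}
\end{lmma}

\prf 1. The submodules $G$ and $G'$ are closed, and they are orthogonal by (\ref{adj}). For $\xi\in G$ and $\eta\in G'$ we therefore have $\langle\xi+\eta,\xi+\eta\rangle=\langle\xi,\xi\rangle+\langle\eta,\eta\rangle$, so $\|\xi\|,\|\eta\|\leq\|\xi+\eta\|$. Hence $G+G'$ is complete.

2. The equation $(x,0)=(u+S^*v,\,Su-v)$ says that $v=Su$ and $x=(I+S^*S)u$.

3. Regularity holds by definition. For $v\in D(S^*)$ we have $(0,v)=(S^*v,0)-(S^*v,-v)\in N$, so $N=\cla\oplus\cla$ by density. The graph of $S^{**}$ contains $G$ and is orthogonal to $G'$, so it equals $G$.\qed

The restriction $S|_K$ has domain $D(S)\cap K$ and is regarded as an operator on $K$. The computation in the next proof is essentially the one in proposition~2.2(5) of \cite{pa2}.

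\begin{lmma}\label{ideal}
If $S|_K$ is regular, then $K\subseteq R$.
\end{lmma}

\prf Write $S_0=S|_K$. For $v\in D(S_0^*)$ and $u\in D(S)$, the element $w=(Su)^*v-u^*(S_0^*v)$ lies in $K$. Thus $uw\in D(S_0)$, and
\[
w^*w=(S_0(uw))^*v-(uw)^*(S_0^*v)=0.
\]
So $w=0$, which proves $S_0^*\subseteq S^*$. The closed set $R$ therefore contains the range of $I+S_0^*S_0$, and this range is dense in $K$.\qed

\section{Regularity}

The following statement contains theorem~3.1 of \cite{pa2}.

\begin{thm}\label{main}
Let $K$ be a closed two-sided ideal in a $C^*$-algebra $\cla$, and let $S$ be a closed semiregular operator on $\cla$ with $S|_K$ regular. Suppose that
\begin{equation}\label{cond}
\bigl(Z(\cla/K)\cap\pi(D(S))\bigr)\,(\cla/K)\quad\mbox{is total in }\cla/K.
\end{equation}
Then $S$ is regular and $S^{**}=S$. In particular, $S^{**}$ is regular.
\end{thm}

\prf By lemma~\ref{ideal}, $K\subseteq R$. Let $a\in D(S)$ be such that $\pi(a)$ is central. We show that $a\in R$.

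Put $h=Sa$. For $b\in D(S^*)$ we have $aa^*\in D(S)$ and $ba^*\in D(S^*)$. Adding the corresponding elements of $G$ and $G'$ gives
\[
\bigl(aa^*+(S^*b)a^*,\;(h-b)a^*\bigr)\in N .
\]
Since $\pi(a^*)$ is central, $(S^*b)a^*$ differs from $a^*(S^*b)=h^*b$ by an element of $K$. As $K\oplus 0\subseteq N$, it follows that
\[
\bigl(aa^*+h^*b,\;(h-b)a^*\bigr)\in N .
\]
Now let $b$ tend to $h$, which is possible because $D(S^*)$ is dense. Since $N$ is closed, we obtain
\[
p:=aa^*+h^*h\in R .
\]
For $\eps>0$, the element $p(p+\eps)^{-1}a$ lies in the right ideal $R$. From $aa^*\leq p$ we get
\[
\|a-p(p+\eps)^{-1}a\|^2=\eps^2\|(p+\eps)^{-1}aa^*(p+\eps)^{-1}\|\leq\eps^2\|p(p+\eps)^{-2}\|\leq\eps .
\]
Hence $a\in R$.

Thus $R$ contains $K$, and it contains $a\cla$ for every such $a$. Condition~(\ref{cond}) says that these sets together span a dense subspace of $\cla$. So $R=\cla$, and part~3 of lemma~\ref{graph} applies.\qed

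\begin{crlre}\label{cor}
Let $S$ be closed and semiregular, with $S|_K$ regular. If $\cla/K$ is abelian or unital, then $S$ is regular.
\end{crlre}

\prf The set $\pi(D(S))$ is a dense right ideal in $\cla/K$. In the abelian case all its elements are central. In the unital case it contains an invertible element, and hence the unit. Either way (\ref{cond}) holds.\qed

The regularity of $S|_K$ was used only to obtain the inclusion $K\subseteq R$. For extensions of the compacts, \cite{pa2} takes the regularity of $S|_K$ from proposition~5.1 of \cite{pa1}. To keep this case self-contained as well, we derive the inclusion directly by von Neumann's Hilbert space argument.

\begin{ppsn}\label{compact}
If $K\cong\clb_0(\clh)$, then $K\subseteq R$ for every closed semiregular operator $S$ on $\cla$. For such $K$, theorem~\ref{main} and corollary~\ref{cor} therefore hold with no assumption on $S|_K$.
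\end{ppsn}

\prf The rank one projections are total in $K$, so it suffices to show that each of them lies in $R$. Let $e$ be one. Since $e\cla e=eKe=\IC e$, the closed subspace $H=\{\xi\in\cla\oplus\cla:\xi e=\xi\}$ is a Hilbert space, once $\IC e$ is identified with $\IC$. By the projection theorem, $(e,0)=\xi+\eta$ with $\xi\in N\cap H$ and with $\eta\in H$ orthogonal to $N\cap H$.

For $\zeta\in N$, put $w=\langle\zeta,\eta\rangle$. Then $we=w$, so $\zeta w\in N\cap H$ and $w^*w=\langle\zeta w,\eta\rangle=0$. Thus $\eta$ is orthogonal to all of $N$. But by the definition of $S^*$, every vector orthogonal to $G$ lies in $G'\subseteq N$. Hence $\eta=0$ and $(e,0)\in N$.\qed

The operator $S$ can also be removed from condition~(\ref{cond}). The next fact is a variant of the observation, in section~4 of \cite{pa1}, that for unital $\clb$ a dense right ideal in $C_0(X,\clb)$ contains all compactly supported functions.

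\begin{ppsn}
If $D$ is a dense right ideal in a $C^*$-algebra $\clb$, then $D\cap Z(\clb)$ is dense in $Z(\clb)$. Consequently, (\ref{cond}) holds if and only if $Z(\cla/K)\,(\cla/K)$ is total in $\cla/K$.
\end{ppsn}

\prf It is enough to approximate a positive element $c\in Z(\clb)$. For $\eps>0$, use functional calculus to form $f=\max(c-\eps,0)\in Z(\clb)$ and, in the unitization, $g=\max(c,\eps)^{-1}$. Then $\|c-f\|\leq\eps$, $\|g\|\leq1/\eps$ and $cgf=f$. Choose $d\in D$ with $\|c-d\|<\eps$ and put $w=(c-d)g$, so that $\|w\|<1$. We have $dgf=f-wf=f(1-w)$, whence $f=d\,gf(1-w)^{-1}\in D$. For the last assertion, take $\clb=\cla/K$ and $D=\pi(D(S))$.\qed

\begin{rmrk}
{\rm Some condition on the quotient is necessary. Section~3 of \cite{pa2} derives from an example of Hilsum (\cite{hil}) a self-adjoint nonregular operator on $C[0,1]\otimes\clb_0(\clh)$, with $\clh=L_2(0,1)$, whose restriction to $C_0(0,1]\otimes\clb_0(\clh)$ is regular. There the quotient is $\clb_0(\clh)$, whose centre is zero.}
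\end{rmrk}

\section{Examples}

Fix $q\in(0,1)$ and let $\{e_n\}$ be the standard basis of $\clh=\ell_2(\IZ)$. Define $Ue_n=e_{n+1}$ and, for $f\in C_0(q^{\IZ}\cup\{0\})$, define $m_fe_n=f(q^n)e_n$. Two $C^*$-algebras are considered in section~4 of \cite{pa2}. The algebra of the quantum complex plane is the closed linear span of the operators $U^km_f$, $k\in\IZ$, for which $k=0$ or $f(0)=0$. The crossed product $C_0(q^{\IZ}\cup\{0\})\rtimes\IZ$, which arises from the quantum $E(2)$ group, is the closed linear span of all the $U^km_f$.

Taking for $f$ the indicator functions of the points $q^n$, we see that both algebras contain all matrix units, and hence contain $\clb_0(\clh)$. Let $P$ be the projection onto the closed span of $\{e_n:n\geq0\}$. Then $m_f-f(0)P$ is compact and $UP-PU$ has rank one. Modulo the compacts, both algebras therefore lie in the $C^*$-algebra generated by a unitary and a projection that commute, so their quotients by $\clb_0(\clh)$ are abelian.

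By corollary~\ref{cor} and proposition~\ref{compact}, every closed semiregular operator $S$ on either algebra is regular. In \cite{pa2} this conclusion was obtained for $S^{**}$.

\end{document}
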